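\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\P{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Growing an Affiliation Network:\\ Heavy Tails, Clustering and Small Worlds from Best Responses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the affiliation game of Borgs, Chayes, Ding and Lucier, selfish agents pay to host events, and two agents become linked when they meet often enough. The game has a great many equilibria. Its authors asked which of them appear when agents arrive over time and the population reacts by best responses.

We answer this question for a growth process in which each newcomer offers to pay half the cost of meeting at most $k$ incumbents, one of them replies, and then the agent with the most to gain moves at each step. We show that a Nash equilibrium is restored within three moves of every arrival. The resulting networks have clustering coefficient at least $1/(4k-1)$, however large their degrees are. Under random introductions they also have logarithmic diameter and heavy-tailed degrees.

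For $k=1$ we determine the limiting degree distribution. If each newcomer invites a uniformly random incumbent, the fraction of agents with degree at least $d$ is $\exp(-(2+o(1))\sqrt{(2\ln2-1)d})$. If invitations are passed on to a host with probability $q\in(0,1)$, it is asymptotic to an explicit multiple of $d^{1-1/q}$. Thus identical agents, who value only their number of friends, reach equilibria that combine power-law degrees, constant clustering and small diameter.
\end{abstract}

\section{Introduction}

Social networks tend to have short paths, many triangles and heavy-tailed degrees. Several random graph models reproduce all three features. It has been much harder to obtain them from a game, where every link must be paid for by agents who would rather not pay. Surveying the area in 2021, Bil\`o et al.\ \cite{BFLLM} knew of no simple game whose equilibria predict all three.

Borgs, Chayes, Ding and Lucier \cite{BCDL} proposed a game in which agents buy events instead of links. A host pays for her event, and her guests meet each other for free. They proved that equilibria have clustering at least of the order of the inverse average degree, and they constructed equilibria with prescribed heavy-tailed degree sequences. Those results show that realistic networks are possible. However, the empty graph and the complete graph are equilibria too, as are graphs with vanishing clustering. The first open problem of \cite{BCDL} therefore asks what is selected by growth: newcomers initiate events, and the population then restabilizes through best responses.

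In this paper we solve such a growth process. The main obstacle is that best responses have side effects. A host saves money by bringing all her guests to one event. Guests who were strangers then become cheap friends for each other, and they react. Their reactions make other invitations redundant, and withdrawing those can destroy links between third parties. We show that when the largest gains are taken first, this chain stops after three moves. The newcomer joins her contact's whole circle of guests and takes over half of its cost, and a former host becomes a hitchhiker.

\paragraph{Results}
We work in the range of parameters in which two strangers profit from sharing the cost of a link, while a link is never worth its full marginal cost. Each newcomer initiates an event with at most $k$ guests, at half the rate needed for a link.

Our first results hold for every permitted sequence of arrivals. The dynamics reach an exact Nash equilibrium within three moves (Theorem~\ref{thm.three}), and its clustering coefficient is at least $1/(4k-1)$ (Theorem~\ref{thm.cluster}). For $k=1$ a newcomer proposes only a single link, so every triangle is the work of best responses.

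We then let newcomers meet incumbents at random. The diameter is $O(\log n)$ (Theorem~\ref{thm.diam}). Purely uniform invitations already produce a heavy, stretched exponential degree tail. If a fraction $q>0$ of invitations are passed on to a host, the tail becomes a power law. Its exponent, in the usual convention, is $1/q$, so every exponent above $1$ occurs. For $k=1$ we compute the constants in both cases (Theorem~\ref{thm.degree}), and the exponents are the same for every $k$ (Theorem~\ref{thm.k}).

These results concern one arrival rate and one order of play. Some rule about the order is needed, since a bad order can dissolve a community (Remark~\ref{rem.order}). We do not prove convergence for other orders. We do show that any equilibrium they reach, with arbitrary guest lists, has clustering at least of order $\bar d^{\,-1/2}$, compared with the bound $\bar d^{\,-1}$ of \cite{BCDL} for general equilibria (Theorem~\ref{thm.anyorder}).

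\paragraph{Related Work}
Avin et al.\ \cite{ACFLP} obtained preferential attachment trees as the unique equilibrium of a sequential game; see also Mandel and Venel \cite{MV}. The islands model of Jackson and Rogers \cite{JR} gives clustering and small diameter from heterogeneous costs. The dynamics of K\"onig, Tessone and Zenou \cite{KTZ} give skewed degrees and clustering, but only within the class of nested split graphs. Guly\'as et al.\ \cite{GBKRK} obtain power laws and clustering in a navigation game whose players are placed in the hyperbolic plane. Closest in aim is the game of Bil\`o et al.\ \cite{BFLLM}, where the three features are observed together in simulations. Our agents have identical utilities and no underlying geometry.

The probabilistic ideas that we use are classical. Passing on an invitation is a form of the redirection of Krapivsky and Redner \cite{KR}, and it makes communities grow as in Simon's model \cite{Simon}. Lattanzi and Sivakumar \cite{LS} grew affiliation networks by copying, without incentives. We analyze degrees through a continuous-time branching process, following Rudas, T\'oth and Valk\'o \cite{RTV}. Letting the largest gain move first is a standard rule; see, e.g., \cite{CS}.

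\section{A Model of Growth}

\paragraph{The Game}
We recall the game of \cite{BCDL}. A strategy of agent $v$ is a finite list of \emph{events} $P_i$, which are sets of agents, held at rates $r_i>0$. Two agents are \emph{linked} if the events containing both, whoever holds them, have total rate at least $1$. If $v$ has degree $d_v$ in the resulting network, her utility is
\[
a\,d_v-\sum_i r_i\bigl(b+c\,|P_i\setminus\{v\}|\bigr),
\]
where $a,b,c>0$. We identify strategies that differ only by splitting an event into copies. A configuration of strategies is \emph{stable} if it is a Nash equilibrium. Throughout we assume
\begin{equation}\label{eq.range}
\frac{b+c}{2}<a<c,
\end{equation}
and we write $g=a-c/2$, so that $g>b/2$. The \emph{gain} of an agent is the amount by which a best response would raise her utility.

\paragraph{Circles}
In a \emph{half-rate} configuration, each agent $v$ holds at most one event. It has rate $1/2$ and contains $v$, and we denote it by $S_v$. We write $S_v=\{v\}$ when $v$ holds no event.

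A \emph{circle configuration} is a half-rate configuration of the following kind. There is a family of sets of size at least two, called \emph{circles}, any two of which share at most one agent. Two members of each circle are its \emph{hosts}, and nobody hosts two circles. Each host holds her circle as her event. All other agents hold no event, and we call them \emph{hitchhikers}. The network is then the union of the cliques on the circles.

\paragraph{Arrivals}
We start with agents $1$ and $2$ hosting the circle $\{1,2\}$. Fix $k\geq1$. Whenever the configuration is stable, a newcomer $x$ arrives. She selects a \emph{contact} $v$ and a set $Y$ of at most $k-1$ further incumbents, and initiates the event $\{x,v\}\cup Y$ at rate $1/2$. The contact replies with a best response. After that, as long as some agent has positive gain, an agent of largest gain plays a best response. Ties go to the most recent arrival. We write $G_n$ for the stable network on $n$ agents.

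The further guests must be strangers to the contact's group, and must not be too numerous. Precisely, let $K$ consist of $v$ and everyone she currently invites. We call $Y$ \emph{admissible} if it is disjoint from $K$, no member of $Y$ is linked to any member of $K\cup Y$, and either $K=\{v\}$ or $|Y|\leq|K|-2$. We always require this. For $k=1$ the requirement is vacuous.

Theorem~\ref{thm.three} will show that the stable configurations of this process are circle configurations, that circles only grow, and that a newcomer ends up in exactly one circle. We call it her \emph{home}, and call her a \emph{resident} of it. Agent $2$ is a resident of the initial circle, and agent $1$ has no home.

\paragraph{Random Introductions}
Fix $q\in[0,1)$ and put $p=1-q$. In the random process, the newcomer meets a uniformly random incumbent $u$, her \emph{introducer}. With probability $p$ her contact is $u$. With probability $q$ she is \emph{referred}: her contact is one of the two current hosts of $u$'s home, chosen uniformly. If this calls for a referral from agent $1$, the whole draw is repeated. She then draws $k-1$ incumbents uniformly and independently, and adds each in turn to $Y$ if that keeps $Y$ admissible.

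\section{Characterization of the Dynamics}

We begin with best responses. The fact that a host pools her guests is a special case of \cite[Theorem 3.1]{BCDL}. For $u\neq v$ in a half-rate configuration, let
\[
\ell_v(u)=|\{w\neq v: u,v\in S_w\}|
\]
be the number of other agents' events at which $v$ meets $u$.

\begin{fact}\label{fact.br}
In a half-rate configuration, the unique best response of $v$ is the half-rate strategy $S_v=\{v\}\cup\{u:\ell_v(u)=1\}$.
\end{fact}

\begin{proof}
Consider an arbitrary strategy of $v$. Let $m_u$ be the total rate of her events that contain both $u$ and $v$, and let $\theta\geq\max_u m_u$ be the total rate of all her events. Her utility is at most
\[
\sum_{u\neq v}\bigl(a\one_{\{m_u+\ell_v(u)/2\geq1\}}-c\,m_u\bigr)-b\theta,
\]
with equality if she attends all her events. If $\ell_v(u)\neq1$, the term for $u$ is uniquely maximized by $m_u=0$; for $\ell_v(u)=0$ this uses $a<c$. Let $A=\{u:\ell_v(u)=1\}$. If $A$ is empty, it is uniquely optimal to hold no event. Otherwise, the terms for $A$ together with $-b\theta$ total at most $0$ when $\theta<1/2$, and at most $|A|g-b/2$ when $\theta\geq1/2$. The latter value is positive by \eqref{eq.range}. It is attained exactly when $\theta=m_u=1/2$ for all $u\in A$, which gives the stated strategy.
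\end{proof}

In particular, best responses never leave the half-rate configurations. Adding $j$ guests $u$ with $\ell_v(u)=1$ gains $jg$, less $b/2$ if $v$ held no event before. Dropping $j$ guests with $\ell_v(u)\geq2$ gains $jc/2$, plus $b/2$ if no guest remains.

\begin{cor}\label{cor.stable}
Every circle configuration is stable.
\end{cor}

\begin{proof}
We have $\ell_v(u)=1$ if $v$ hosts a circle containing $u$. We have $\ell_v(u)=2$ if they share a circle that $v$ does not host, and $\ell_v(u)=0$ otherwise.
\end{proof}

\begin{theorem}\label{thm.three}
Suppose that $x$ arrives in a circle configuration, with contact $v$ and admissible set $Y$. After at most three moves the dynamics stop in a circle configuration, which differs from the old one as follows.
\begin{enumerate}
\item If $v$ was a hitchhiker, there is a new circle $\{v,x\}\cup Y$, hosted by $v$ and $x$.
\item If $v$ hosted a circle $K$ together with $h$, then $K$ grows to $K\cup\{x\}\cup Y$ and is hosted by $v$ and $x$. Agent $h$ becomes a hitchhiker.
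\end{enumerate}
\end{theorem}

\begin{proof}
Put $Z=\{x\}\cup Y$, and put $K=\{v\}$ in the first case. Circles meet in at most one agent and $Y$ is admissible, so no old circle other than $K$ contains two members of $K\cup Z$. Hence the outcome described is a circle configuration, and is stable by Corollary~\ref{cor.stable}. All events that change below are subsets of $K\cup Z$. By Fact~\ref{fact.br}, we need only follow the counts $\ell$ for pairs inside this set.

\smallskip
\noindent{\bf Move 1: The contact replies.} We have $\ell_v(u)=1$ for every other member $u$ of $K\cup Z$, so $v$ sets $S_v=K\cup Z$. In the first case we are done. Assume from now on that we are in the second.

\smallskip
\noindent{\bf Move 2: The newcomer joins the circle.} The relevant events are now $S_v=K\cup Z$, $S_h=K$ and $S_x=Z\cup\{v\}$. Pairs inside $K$, and pairs inside $Z\cup\{v\}$, lie in exactly two of them. Pairs with one agent in $K\setminus\{v\}$ and the other in $Z$ lie only in $S_v$. Thus nobody wants to drop a guest, and $v$ has gain zero. Each member of $K\setminus\{v\}$ wants to add $Z$, and gains at most $|Z|g\leq(|K|-1)g$. Each member of $Z$ wants to add $K\setminus\{v\}$, and gains at most $(|K|-1)g$. The newcomer already holds an event, so she attains this bound, and she wins ties. She sets $S_x=K\cup Z$.

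\smallskip
\noindent{\bf Move 3: The old host withdraws.} Every pair inside $K\cup Z$ now lies in $S_v$ and $S_x$, and pairs inside $K$ also lie in $S_h$. Only $v$ and $h$ have positive gain. Agent $v$ wants to drop $K\setminus\{v\}$ and keep $Z$, which gains $(|K|-1)c/2$. Agent $h$ wants to drop all her guests, which gains $(|K|-1)c/2+b/2$. So $h$ moves, and we reach the stated configuration.
\end{proof}

In the first case we say that $v$ \emph{founds} the new circle. In the second we say that $h$ is \emph{released}. Note that $G_n$ is connected and is a subgraph of $G_{n+1}$.

\begin{remark}\label{rem.order}
The order matters. Take $Y=\emptyset$, and after Move 2 let $v$, $x$ and $h$ respond in that order. Then $v$ keeps only $x$, after which $x$ keeps only $v$, and $h$ cancels her event. The result is stable, but every link inside $K$ has been lost.
\end{remark}

\begin{remark}
When the introducer is a hitchhiker, a referral is good for both parties. For $Y=\emptyset$, founding a circle gives each of them $g-b/2$. A referral gives the introducer $a$, and gives the newcomer at least $2g-b/2$. One may think of $q$ as the chance that a referral is available.
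\end{remark}

\section{Properties of Grown Networks}

\subsection{Clustering}

Let $W$ be the set of agents of degree at least two. For $v\in W$, let $C_v$ be the fraction of pairs of neighbors of $v$ that are linked. As in \cite{BCDL}, the \emph{clustering coefficient} $\mathcal E(G)$ is the average of $C_v$ over $W$.

\begin{theorem}\label{thm.cluster}
For every sequence of contacts and admissible guest sets, and every $n\geq3$, we have $\mathcal E(G_n)\geq1/(4k-1)$.
\end{theorem}

\begin{proof}
Suppose that $v\in W$ has degree $d$ and lies in $j=j_v$ circles, of sizes $s_1+1,\dots,s_j+1$. Then $d=\sum s_i$ and $d(d-1)C_v\geq\sum s_i(s_i-1)$. We claim that
\begin{equation}\label{eq.local}
C_v\geq\frac1{2j_v-1}.
\end{equation}
If every $s_i\geq2$, then $d\geq2j$, and the Cauchy--Schwarz inequality gives $C_v\geq\frac{d-j}{j(d-1)}\geq\frac1{2j-1}$. Otherwise exactly one $s_i$ equals $1$, because $v$ hosts any circle of size two that contains her. Then $j\geq2$ and $d\geq2j-1$. Applying Cauchy--Schwarz to the other circles gives $C_v\geq\frac{d-j}{(j-1)d}\geq\frac1{2j-1}$.

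Let $m$ be the number of circles. Counting hosts gives $m\leq n/2$. Since $G_n$ is connected and $n\geq3$, each circle contains at most one agent of degree one. Hence $|W|\geq n/2\geq m$. An agent enters an additional circle only by founding it or as a further guest. Therefore
\[
\sum_{v\in W}(j_v-1)\leq m+(k-1)n\leq(2k-1)|W|.
\]
So $j_v$ averages at most $2k$ over $W$, and the theorem follows from \eqref{eq.local} and Jensen's inequality.
\end{proof}

A weaker bound holds under any order of best responses and for arbitrary guest lists. Indeed, by Fact~\ref{fact.br}, any equilibrium so reached is a half-rate configuration.

\begin{theorem}\label{thm.anyorder}
Let $G$ be the network of a stable half-rate configuration with $W\neq\emptyset$, and let $\bar d$ be the average degree over $W$. Then $\mathcal E(G)\geq1/(8\sqrt{\bar d}+16)$. The order $\bar d^{\,-1/2}$ is best possible for such configurations.
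\end{theorem}

The proof is in Appendix A.

\subsection{Diameter}

For the rest of the paper we consider random introductions.

\begin{theorem}\label{thm.diam}
For all $k$ and $q$, almost surely $G_n$ has diameter at most $8\ln n$ for all large $n$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm.three}, a newcomer becomes linked to her introducer whether or not she is referred. These links, together with $\{1,2\}$, form a spanning tree rooted at agent $1$. We use the usual first moment bound on its height. Let $\Phi_n=\sum_{u\leq n}e^{\operatorname{depth}(u)}$. Given the past, each agent introduces agent $n+1$ with probability at most $1/(n-1)$. Hence $\E\Phi_{n+1}\leq(1+\frac e{n-1})\E\Phi_n$, and $\E\Phi_n=O(n^e)$. By Markov's inequality, the height exceeds $4\ln n$ with probability $O(n^{e-4})$. This is summable, so the Borel--Cantelli lemma applies.
\end{proof}

\section{Degree Distributions}

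We first treat $k=1$, where the process can be solved exactly.

\begin{theorem}\label{thm.degree}
Let $k=1$. There is a random variable $D$, whose law depends only on $q$, such that almost surely
\[
\frac1n\,|\{v\in G_n:d_v\geq d\}|\longrightarrow\P(D\geq d)\qquad\text{for every }d.
\]
The fraction of hitchhikers converges almost surely to $1/(3-2q)$. As $d\to\infty$:
\begin{enumerate}
\item If $q=0$, then $\P(D\geq d)=\exp\bigl(-(2+o(1))\sqrt{\kappa d}\,\bigr)$, where $\kappa=2\ln2-1$.
\item If $0<q<1$, then $\displaystyle\P(D\geq d)\sim\frac{\Gamma(3/q-2)}{q\,\Gamma(2/q-1)}\;d^{\,1-1/q}$.
\end{enumerate}
\end{theorem}

We will use the law of large numbers for general branching processes. In such a process, individuals have independent and identically distributed lives, and $\mu(dt)$ is the expected number of children born at age $t$. A \emph{characteristic} assigns to each individual a nonnegative c\`adl\`ag function $\phi$ of its age. It is determined, by the same rule for everyone, from the lives of that individual and its descendants. Let $Z^\phi_t$ be the sum of the current values over all individuals born by time $t$.

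\begin{theorem}[Nerman {\cite[Theorem 6.3 and Section 7]{Nerman}}]\label{thm.nerman}
Suppose that $\mu$ is non-lattice and $\int e^{-t}\mu(dt)=1$. Suppose that for some $\beta<1$ we have $\int e^{-\beta t}\mu(dt)<\infty$ and $\E\sup_t e^{-\beta t}(\phi(t)+\psi(t))<\infty$. Then, almost surely on survival,
\[
\frac{Z^\phi_t}{Z^\psi_t}\longrightarrow\frac{\int_0^\infty e^{-t}\,\E\phi(t)\,dt}{\int_0^\infty e^{-t}\,\E\psi(t)\,dt},
\]
provided that the denominator on the right is positive.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm.degree}]
We show that the circles form a branching process, deduce the limit law, and then estimate its tail.

\smallskip
\noindent{\bf Step 1: A branching process of circles.} Give each agent an independent Poisson \emph{direct clock} of rate $p$, and each agent other than $1$ a \emph{referral clock} of rate $q$. At each ring she introduces a newcomer in the corresponding way. Observed at its arrival times, this is our process. It does not explode, since the total rate is at most the population.

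We assign each clock to a circle. An agent's referral clock belongs to her home. Her direct clock belongs to the circle she hosts or, while she is a hitchhiker, to the circle she hosted last. By Theorem~\ref{thm.three}, every circle starts with two hosts, one of whom is its only resident, and its clocks act as follows.
\begin{itemize}
\item When it has $j$ residents, it gains another at rate $\lambda_j=qj+2p$. The newcomer becomes a host, and a uniformly chosen one of the two old hosts is released.
\item Each released agent founds a new circle after an exponential time of rate $p$. We call that circle a child of the one that released her. Her direct clock passes to the child.
\end{itemize}
Different circles use disjoint portions of the clocks, and these rates depend only on the circle's own state. So the lives of the circles are independent and identically distributed. Every circle has infinitely many children, so the process survives.

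Let $R(t)$ be the number of residents of a circle of age $t$, and let $\sigma_j$ be its age when the $j$th resident arrives, so $\sigma_1=0$. The mean $\rho(t)=\E R(t)$ satisfies $\rho'=q\rho+2p$ and $\rho(0)=1$. For $\beta>q$ this gives
\[
\int_0^\infty e^{-\beta t}\rho(t)\,dt=\frac{\beta+2p}{\beta(\beta-q)},\qquad
\int_0^\infty e^{-\beta t}\mu(dt)=\frac p{p+\beta}\int_0^\infty e^{-\beta t}\rho'(t)\,dt=\frac{p(1+p)}{(p+\beta)(\beta-q)}.
\]
At $\beta=1$ the second expression equals $1$, and the first equals $L=(1+2p)/p$. The measure $\mu$ has a density. For $q<\beta<1$ we also have
\[
\E\sup_te^{-\beta t}R(t)\leq\E\sum_je^{-\beta\sigma_j}=\beta\int_0^\infty e^{-\beta t}\rho(t)\,dt<\infty.
\]
So Theorem~\ref{thm.nerman} applies with $\psi=R$ and any characteristic $\phi\leq R$. Here $Z^R_t$ counts all agents except agent $1$.

\smallskip
\noindent{\bf Step 2: The limit law.} Taking $\phi=1$ shows that the number of circles per agent tends to $1/L$. So the fraction of hitchhikers tends to $1-2/L=1/(3-2q)$.

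A circle consists of its residents and its founder. The degree of an agent is therefore the total number of residents of her home and of the circles she has founded. The latter are descendants of her home. Thus the number $\phi(t)$ of residents with degree at least $d$ is a characteristic. Let $D_j(s)$ be the degree of the $j$th resident at time $s$ after her arrival. By the strong Markov property, $D_j$ is independent of $\sigma_j$, so
\[
\frac1L\int_0^\infty e^{-t}\,\E\phi(t)\,dt=\sum_{j\geq1}\frac{\E e^{-\sigma_j}}L\int_0^\infty e^{-s}\,\P(D_j(s)\geq d)\,ds .
\]
The weights $\E e^{-\sigma_j}/L$ sum to one. This proves the convergence, with $D=D_J(T)$. Here $T$ is exponential with rate $1$, and independently
\begin{equation}\label{eq.J}
\P(J=j)=\frac{\E e^{-\sigma_j}}{L}=\frac1L\prod_{i=1}^{j-1}\frac{\lambda_i}{1+\lambda_i}.
\end{equation}
Call the $J$th resident the \emph{tagged agent}, and let $H$ be the number of residents of her home at time $T$ after her arrival. The same argument with $\phi=R\,\one_{\{R=s\}}$ shows that the fraction of agents whose home has $s$ residents tends to
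\begin{equation}\label{eq.H}
\P(H=s)=\frac sL\int_0^\infty e^{-t}\,\P(R(t)=s)\,dt=\frac{s}{L(1+\lambda_s)}\prod_{i=1}^{s-1}\frac{\lambda_i}{1+\lambda_i}.
\end{equation}

\smallskip
\noindent{\bf Step 3: Uniform invitations.} Let $q=0$. The tagged agent starts as a host of degree $J$. She then alternates between hosting and hitchhiking. Number these phases $1,2,\dots$.

In phase $2j-1$ she lies in $j$ circles and hosts one of them. Each of their $2j$ hosts brings her new neighbors at rate $1$, and a ring of her co-host's clock ends the phase. In phase $2j$ she is a hitchhiker in $j$ circles. Their $2j$ hosts again bring her neighbors, and a ring of her own clock brings a neighbor and ends the phase. In either case, during phase $i$ she gains neighbors at rate $i$ without changing phase, and at rate $1$ she gains a neighbor and moves to the next phase.

The time $T$ also occurs at rate $1$. Let $N$ be the phase in which it falls. Then
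\begin{equation}\label{eq.D}
D=J+(N-1)+X_1+\dots+X_N,
\end{equation}
where $J,N,X_1,X_2,\dots$ are independent, and for $j,m\geq1$ and $y\geq0$,
\[
\P(J=j)=\frac13\Bigl(\frac23\Bigr)^{j-1},\qquad\P(N=m)=2^{-m},\qquad\P(X_i=y)=\frac2{i+2}\Bigl(\frac i{i+2}\Bigr)^y .
\]

For $m\geq3$, put $z=1+1/m$ and $U_m=X_1+\dots+X_m$, and define
\[
A_m=2^{-m}\,\E z^{U_m}=\prod_{i=1}^m\frac1{2-i/m}.
\]
Note that $\kappa=\int_0^1\ln(2-s)\,ds=\int_0^1\frac s{2-s}\,ds$. Comparing the first integral with its Riemann sum gives $e^{-\kappa m}\leq A_m\leq2e^{-\kappa m}$.

For the upper bound, we have $\E z^J\leq\E(4/3)^J=4$, $z^{m-1}\leq e$ and $\ln z\geq1/(m+1)$. By Markov's inequality and the arithmetic-geometric mean inequality,
\[
\P(N=m,\,D\geq d)\leq8e\,\exp\Bigl(-\kappa m-\frac d{m+1}\Bigr)\leq8e^{1+\kappa}\,e^{-2\sqrt{\kappa d}}.
\]
Since $\P(D\geq d\mid N=m)$ increases with $m$, the terms with $m=1,2$ are each at most four times the term with $m=3$. Summing over $m\leq d$ and adding $\P(N>d)=2^{-d}$, we get $\P(D\geq d)=O(d\,e^{-2\sqrt{\kappa d}})$.

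For the lower bound, fix $\varepsilon>0$ and take $m=\lceil(1+\varepsilon)\sqrt{d/\kappa}\,\rceil$. Reweight the law of $X_1,\dots,X_m$ in proportion to $z^{U_m}$. The $X_i$ remain independent and geometric, now with means $iz/(2-i/m)\leq m+1$. By the second integral for $\kappa$, the sum $U_m$ now has mean $(\kappa+o(1))m^2=((1+\varepsilon)^2+o(1))d$. Its variance is $O(m^3)=o(d^2)$. So it lies in $[d,(1+\varepsilon)^3d]$ with reweighted probability $1-o(1)$. Undoing the reweighting,
\[
\P(D\geq d)\geq(1-o(1))\,A_m\,z^{-(1+\varepsilon)^3d}\geq\exp\Bigl(-\bigl((1+\varepsilon)+(1+\varepsilon)^2+o(1)\bigr)\sqrt{\kappa d}\Bigr).
\]
Letting $\varepsilon\to0$ proves the first tail estimate.

\smallskip
\noindent{\bf Step 4: Referrals.} Let $q>0$, and put $\eta=2p/q$, so that $\lambda_i=q(i+\eta)$. By \eqref{eq.H},
\[
\P(H=s)=\frac s{qL}\cdot\frac{\Gamma(1+\eta+1/q)}{\Gamma(1+\eta)}\cdot\frac{\Gamma(s+\eta)}{\Gamma(s+1+\eta+1/q)}\sim\frac{\Gamma(3/q-1)}{qL\,\Gamma(2/q-1)}\,s^{-1/q}.
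\]
Summing over $s\geq d$, and using $pL=3-2q$, gives
\begin{equation}\label{eq.Htail}
\P(H\geq d)\sim\frac{\Gamma(3/q-2)}{q\,\Gamma(2/q-1)}\,d^{\,1-1/q}.
\end{equation}

Write $D=H+Q(T)$, where $Q(t)$ counts the residents, at time $t$ after her arrival, of the circles founded by the tagged agent. It remains to show that $Q(T)$ has a lighter tail than $H$. Fix $r$ with $\max\{1,1/q-1\}<r<1/q$.

For a positive integer $\nu$, the function $f(j)=\prod_{i=0}^{\nu-1}(j+\eta+i)$ satisfies $\lambda_j(f(j+1)-f(j))=q\nu f(j)$. Hence $e^{-q\nu t}f(R(t))$ is a nonnegative local martingale, and $\E R(t)^\nu\leq f(1)e^{q\nu t}$. Taking $\nu\geq r$ gives $\|R(t)\|_r=O(e^{qt})$.

The tagged agent founds a circle only when her direct clock rings. By a Poisson tail bound, she founds at least $i$ circles within time $t$ with probability at most $\min\{1,e^t2^{-i}\}$. Each circle evolves independently of what preceded its founding. So Minkowski's inequality gives
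\[
\|Q(t)\|_r\leq\sum_{i\geq1}\min\{1,e^t2^{-i}\}^{1/r}\,\|R(t)\|_r=O\bigl((1+t)e^{qt}\bigr).
\]
As $qr<1$, it follows that $\E Q(T)^r<\infty$. For fixed $\varepsilon\in(0,1)$ we then have
\[
\P(H\geq d)\leq\P(D\geq d)\leq\P(H\geq(1-\varepsilon)d)+O(d^{-r}).
\]
Since $r>1/q-1$, the second tail estimate follows from \eqref{eq.Htail} on letting $\varepsilon\to0$.
\end{proof}

For $k=1$ the circles are attached to one another in a tree. Further guests allow cycles of circles. They do not change the exponents.

\begin{theorem}\label{thm.k}
Fix $k\geq1$, and let $f_n(d)$ be the expected fraction of agents of degree at least $d$ in $G_n$. As $d\to\infty$, both $\liminf_nf_n(d)$ and $\limsup_nf_n(d)$ are $\exp(-\Theta(\sqrt d))$ if $q=0$, and are $d^{\,1-1/q+o(1)}$ if $0<q<1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm.three}, further guests have no effect on contacts, hosts or homes. Ignoring them gives a copy $G'_n\subseteq G_n$ of the process with $k=1$. So $\liminf_nf_n(d)\geq\P(D\geq d)$, which gives the lower bounds.

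Each arrival adds at most $k$ members to a circle. A circle with $s$ residents thus contributes at most $ks$ to the degree of any member. Let $m\geq1$. If $u$ has degree at least $d$ in $G_n$, then one of the following holds.
\begin{enumerate}
\item The degree of $u$ in $G'_n$ is at least $d/(2k)$.
\item The number $B_u$ of times that $u$ was drawn as a possible further guest exceeds $m$.
\item She was drawn by a newcomer whose home now has at least $d/(2km)$ residents.
\end{enumerate}
Number the agents by arrival. The draws are independent and uniform, so
\[
\E\Bigl(1+\frac1{2k}\Bigr)^{B_u}\leq\exp\Bigl(\frac{k-1}{2k}\sum_{j=u}^{n-1}\frac1j\Bigr)\leq\sqrt{en/u}.
\]
The right side averages at most $4$ over $u\leq n$. Also, each newcomer draws fewer than $k$ agents. By Theorem~\ref{thm.degree}, equation \eqref{eq.H} and bounded convergence,
\[
\limsup_nf_n(d)\leq\P\Bigl(D\geq\frac d{2k}\Bigr)+4\Bigl(1+\frac1{2k}\Bigr)^{-m}+k\,\P\Bigl(H\geq\frac d{2km}\Bigr).
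\]
If $q=0$, then $\P(H=s)=\frac s9(\frac23)^{s-1}$, and we take $m=\lceil\sqrt d\,\rceil$. If $q>0$, we take $m=\lceil\ln^2d\rceil$ and use \eqref{eq.Htail}.
\end{proof}

\section{Future Directions}

The most pressing question concerns other orders of play. We do not know whether best responses in a uniformly random order converge from every half-rate configuration. Remark~\ref{rem.order} shows that they sometimes destroy circles, so they may select quite different networks. Our analysis also uses the newcomer's offer of an equal split. With other initial rates, hosts hold nested events at several rates, and circle configurations no longer suffice.

Our agents are myopic, and the referral probability $q$ is a parameter. It would be interesting to derive $q$ from a cost of searching for hosts. The exponent of the degree distribution would then itself be an equilibrium quantity.

\appendix
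\section*{Appendix A}

\begin{proof}[Proof of Theorem~\ref{thm.anyorder}]
We first note that every event is a clique. Otherwise some pair $u,w$ lies in exactly one event $S_v$, where we may assume $u\neq v$. Then $\ell_u(w)=1$ and $w\notin S_u$, contrary to Fact~\ref{fact.br}. Next, if a link $uw$ lies in no event of size at least three, then $S_u=S_w=\{u,w\}$. So each agent has at most one such link.

Let $s=\lceil\sqrt{\bar d}/2\rceil$. Call an event \emph{large} if its size is at least $s+2$, and \emph{small} if its size is between $3$ and $s+1$. Let $j_u$ be the number of small events containing $u$. The host of a small event lies in $W$, so $\sum_{u\in W}j_u\leq(s+1)|W|$.

Fix $u\in W$ of degree $d$. Then $d(d-1)C_u$ is the sum, over neighbors $w$ of $u$, of the number of common neighbors of $u$ and $w$. Suppose that at least $(d-1)/2$ neighbors share a large event with $u$. Each of them contributes at least $s$, so $C_u\geq s/(2d)$. Otherwise at least $d/2$ neighbors share a small event with $u$. Partition them into at most $j_u$ groups, each contained in a small event with $u$. A group of size $t$ contributes at least $t\max\{t-1,1\}\geq t^2/2$. By Cauchy--Schwarz the total is at least $d^2/(8j_u)$, so $C_u\geq1/(8j_u)$. In both cases $C_u\geq(2d/s+8j_u)^{-1}$. Jensen's inequality now gives
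\[
\mathcal E(G)\geq\frac1{2\bar d/s+8(s+1)}\geq\frac1{8\sqrt{\bar d}+16}.
\]

For tightness, let $t\geq2$. Take the points of $\{1,\dots,2t\}^t$ as agents and the axis-parallel lines as circles. The incidence graph between the agents and two copies of each line is $2t$-regular and bipartite, so it has a perfect matching. This assigns two hosts to each line, and the configuration is stable by Corollary~\ref{cor.stable}. Every agent has degree $\bar d=t(2t-1)$, and every triangle lies in a line. Hence $\mathcal E(G)=2/(2t+1)\leq\sqrt{2/\bar d}$.
\end{proof}

\end{document}
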